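# Elastic Collisions and Loss Thresholds of Topologically Pumped Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solitons from bands of opposite Chern number meet head-on in a Thouless pump, and simulations have found these collisions to be inelastic. Here we solve the collision analytically in a strongly dimerized bichromatic lattice. For flat bands and equal attractive couplings, we prove that the solitons emerge with their norms and quantized displacements intact. This holds for any intensity ratio, relative phase and number of solitons, up to the nonlinearity at which a single soliton stops being pumped. For weakly dispersive, well separated bands, we derive sharp thresholds for resonant loss and a closed formula for its size in intracomponent, intercomponent and vector collisions. Above threshold, both solitons still survive in a window of driving rates in which linear wave packets disperse. We also obtain the polarization map of the collision with an error bound.

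## I. Introduction

A Thouless pump displaces the Wannier orbitals of a band by its Chern number in every cycle [1]. A soliton can follow one such orbital without spreading [2–5], until a strong nonlinearity destroys adiabatic following [5,6]. Solitons in bands of opposite Chern number can therefore be steered into each other.

Mao, Guo and Luo [7] simulated these encounters in a bichromatic lattice. They found that only the dominant scalar soliton survives, that intercomponent interaction causes locking or reversal, and that an internal phase selects capture or inelastic re-separation of vector solitons. Destructive collisions also appear in Refs. [8,9], and Ref. [8] concludes that multi-soliton pumping is generally not robust. These studies are numerical. They give no formula for the thresholds or the losses, and leave open whether strongly interacting pumped solitons can collide elastically.

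In this work we prove that they can, and we compute the loss caused by weak dispersion as a function of all three control parameters of Ref. [7]. We build on the dimerized pump [10], the Wannier description of pumped solitons [3,4], and the adiabatic invariant of the nonlinear two-level system [11–13]. The main new ingredients are an area inequality that keeps the colliding pair away from every separatrix, and the analysis of a resonance that one soliton induces in the band of the other. The results are asymptotic. They do not cover the shallow-lattice parameters simulated in Ref. [7], with which we compare only qualitatively.

## II. Model and methods

We start from the coupled Gross–Pitaevskii equations

$$
i\partial_t\psi_j=\Big[-\tfrac12\partial_x^2-V_s\cos^2\frac{\pi x}{d}-V_l\cos^2\Big(\frac{\pi x}{2d}-\vartheta\Big)+\sum_{k=1}^2g_{jk}|\psi_k|^2\Big]\psi_j. \tag{1}
$$

In a deep lattice they reduce to the Rice–Mele chain

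$$
i\dot\psi_{j,m}=[H_0(s)\psi_j]_m-w(\psi_{j,m+1}+\psi_{j,m-1})+\sum_kg_{jk}|\psi_{k,m}|^2\psi_{j,m}. \tag{2}
$$

A cycle consists of two *steps*, and $s=\nu t$ runs from $0$ to $\pi$ in each. During a step, $H_0$ pairs the sites into dimers $(L,R)$ and acts on each dimer as

$$
-J(s)\sigma_x-\Delta(s)\sigma_z .
$$

The functions $J\ge0$ and $\Delta$ are smooth and never vanish together, with $J(0)=J(\pi)=0$ and $\Delta(0)=-\Delta(\pi)>0$. The pairing shifts by one site between steps. The lower orbital thus moves one site to the right per step, and the upper orbital one site to the left, corresponding to Chern numbers $\pm1$. The residual hopping $w\ge0$ gives the bands their width.

Appendix C shows that, on a ring, Eq. (1) reproduces any finite run of Eq. (2) to any prescribed accuracy. This requires a deep lattice and modulation of $V_s$ and $V_l$ as well as $\vartheta$. In this sense our theorems also apply to the continuum equations.

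We write $\Psi_m=(\psi_{1,m},\psi_{2,m})^T$ and $N_m=|\Psi_m|^2$. The ground-band soliton starts as $\sqrt{N_g}\,u_g$ on a left site, and the excited-band soliton as $\sqrt{N_e}\,u_e$ on a right site. Here $u_g,u_e$ are unit polarization vectors. For $w=0$ both are exact stationary states of the initial lattice.

The excited soliton lies $q$ dimers to the right of the ground soliton, and $q$ drops by one per step. A complete collision includes the steps $q=1,0,-1$. The *loss* $L$ of a soliton is the fraction of its norm missing from the dimer orbital that it would occupy under ideal pumping.

## III. Intracomponent collisions

We first treat nearly flat bands, without assuming weak nonlinearity. The statement allows arbitrary polarizations and any number of solitons.

**Theorem 1 (elastic collisions).** *Let $g_{11}=g_{22}=g_{12}=g<0$. Suppose that $J(s)\ge J_*$ whenever $|\Delta(s)|\le\Delta_*$, and that*

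$$
|g|N_g<2J_*,\qquad |g|(N_g+N_e)<2\Delta_*. \tag{3}
$$

*There are constants $C,c>0$ with the following property. Take any initial state with $N_m\le N_g$ on left sites and $N_m\le N_e$ on right sites. After $p$ steps, with $p(\nu+w/\nu)\le c$,*

$$
\big|N_{m\pm p}(p\pi/\nu)-N_m(0)\big|\le Cp\,(\nu+w/\nu), \tag{4}
$$

*where the upper sign applies to initially left sites and the lower sign to initially right sites.*

The proof is in Appendix A. The second condition in Eq. (3) only requires a wide enough bias sweep. The first is optimal: if $J=J_*$ throughout the sweep, a lone ground soliton with $|g|N_g>2J_*$ already loses a finite fraction of its norm as $\nu\to0$ [11,12].

Theorem 1 does not follow from this single-soliton criterion. At $q=0$ one dimer holds the norm $N_g+N_e$, which may be far above $2J_*/|g|$. Its phase space can then contain a separatrix, and crossing it would change the populations. The proof shows that the colliding pair never reaches it.

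We next determine how dispersion produces loss. From now on we take

$$
J=G\sin s,\qquad \Delta=G\cos s,\qquad G\ge(w^2\nu)^{-1}. \tag{5}
$$

We let $w,\nu\to0$ with $w>0$, keeping the couplings, the norms and the number of steps fixed. The self-overlap and mutual overlap of the two orbital densities in a dimer are

$$
U=1-\tfrac12\sin^2s,\qquad X=\tfrac12\sin^2s. \tag{6}
$$

Consider either soliton, with norm $N$, and let $N'$ be the norm of its partner. For a scalar collision define

$$
\kappa=|g|N,\qquad r=2N'/N. \tag{7}
$$

Self-attraction lowers the soliton's level by $\kappa U$. When the partner occupies the adjacent dimer, it lowers the empty orbital of the soliton's band in that dimer by $r\kappa X$. The two levels cross if $r>1$, at $s=s_*$ and $s=\pi-s_*$, where $\sin^2s_*=2/(1+r)$. Set $F(r)=0$ for $r<1$, and for $r>1$ set

$$
F(r)=\frac{8\pi\cos^2\Phi}{(1+r)\sqrt{2(r-1)}},\qquad
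\Phi=\frac{\kappa}{2\nu}\int_{s_*}^{\pi-s_*}(rX-U)\,ds-\frac\pi4. \tag{8}
$$

**Theorem 2 (threshold and loss).** *For a scalar collision with $g<0$:*

*(a) If $r<1$ and $w^2/\nu\to0$, then $L=O(w^2+w^4/\nu^2)$ at all times, whatever happens to the partner.*

*(b) If neither soliton has $r=1$ and $w^2\nu^{-3/2}\ln(1/\nu)\to0$, then both have $L=O(w^2/\nu)$ at all times.*

*(c) If neither soliton has $r=1$ and $w/\nu\to0$, the loss after a complete collision is*

$$
L=\frac{w^2}{\kappa\nu}\,[F(r)+o(1)]. \tag{9}
$$

The proof is in Appendix B. Part (a) gives a precise form of the dominance rule observed in Ref. [7]: a soliton is protected if it has more than twice the norm of its partner. Part (c) shows that the factor two is sharp. For $w\ll\nu$, the loss rises from $O(w^2)$ to order $w^2/\nu$ across the threshold. The exceptions are the driving rates with $\cos\Phi=0$, where the two crossings cancel by Stückelberg interference [14].

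The ratios $r$ of the two solitons multiply to four, so at least one soliton is always resonant. Nevertheless, part (b) shows that both survive. Its range includes

$$
\nu\ll w\ll\nu^{3/4}/\sqrt{\ln(1/\nu)},
$$

where a linear packet would spread over about $w/\nu\gg1$ cells per step.

## IV. Intercomponent collisions

Now let the ground soliton occupy component 1 and the excited soliton component 2. We take $g_{11},g_{22}<0$ and allow either sign of $g_{12}$.

**Theorem 3.** *There is a constant $C_0$ such that, for $G\ge e^{C_0/\nu}/w^2$, all parts of Theorem 2 hold with*

$$
\kappa=|g_{jj}|N,\qquad r=\frac{|g_{12}|N'}{|g_{jj}|N}, \tag{10}
$$

*where $j$ is the component of the soliton considered.*

Both solitons are therefore below threshold exactly when

$$
|g_{12}|<\min\Big(|g_{11}|\frac{N_g}{N_e},\ |g_{22}|\frac{N_e}{N_g}\Big). \tag{11}
$$

Some intensity ratio satisfies Eq. (11) if and only if $g_{12}^2<g_{11}g_{22}$. The choice $|g_{12}|=5|g_{11}|=5|g_{22}|$ of Ref. [7] lies well outside this range. The leading loss is independent of the sign of $g_{12}$, but it occurs at different stages for the two signs.

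(i) For attraction, norm tunnels into the partner's dimer during the steps $q=\pm1$, before and after the solitons share a dimer.

(ii) For repulsion, the partner lifts the soliton's level through its own band during the step $q=0$. Norm then escapes equally to both sides.

The larger gap in Theorem 3 is used to control an exchange instability. Linearize the band equations (B1) about the state at $q=0$, with $w=0$ and $s$ frozen. The ground orbital of component 2 and the excited orbital of component 1 form a parametrically coupled pair. The coupling is $g_{12}X\sqrt{N_gN_e}$, and the frequency mismatch is

$$
\Omega=(2X-U)(g_{11}N_g+g_{22}N_e)+g_{12}(U-X)(N_g+N_e).
$$

The growth rate $\Gamma$ therefore satisfies

$$
\Gamma^2=g_{12}^2X^2N_gN_e-\Omega^2/4. \tag{12}
$$

For equal couplings, $\Gamma^2\le0$. At $s=\pi/2$, the mode is unstable when $2|g_{12}|\sqrt{N_gN_e}>|g_{11}|N_g+|g_{22}|N_e$. It transfers component 2 to the ground band, so it is a candidate for the Bogoliubov mode left unidentified in Ref. [7]. We do not prove that identification.

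## V. Vector soliton collisions

We return to equal couplings and to the gap condition (5). As in Ref. [7], take $u_e=(1,1)^T/\sqrt2$ and $u_g=(e^{i\Delta\phi},1)^T/\sqrt2$. Equations (1) and (2) are invariant under $U(2)$ rotations of the components. Hence $\Delta\phi=0$ is exactly a scalar collision, and $\Delta\phi=\pi$ is exactly an intercomponent collision with $g_{12}=g$. The same symmetry conserves

$$
\rho=\sum_m\Psi_m\Psi_m^\dagger=N_gu_gu_g^\dagger+N_eu_eu_e^\dagger .
$$

**Theorem 4.** *(a) Let $N_g/N_e\notin\{1/2,1,2\}$. For every $\Delta\phi$, both solitons have $L=O(w^2/\nu)$ if $w^2\nu^{-3/2}\ln(1/\nu)\to0$. If $w/\nu\to0$, the final loss is*

$$
L=\frac{w^2}{\kappa\nu}\Big[\cos^2\frac{\Delta\phi}{2}\,F\Big(\frac{2N'}{N}\Big)+\sin^2\frac{\Delta\phi}{2}\,F\Big(\frac{N'}{N}\Big)+o(1)\Big],\qquad \kappa=|g|N. \tag{13}
$$

*(b) For any norms, each outgoing polarization is, up to an overall phase,*

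$$
u^{\rm out}_{g,e}=\exp\Big(\frac{i\pi|g|}{4\nu}\rho\Big)u_{g,e}+O(w^2/\nu^3). \tag{14}
$$

Equation (13) gives the full dependence on the internal phase. The partner attracts its own polarization twice as strongly as the orthogonal one, and $\Delta\phi$ sets the weights of these two channels.

For $N>2N'$ both channels are closed, and the leading loss vanishes at every phase. For $N'<N<2N'$ only the first is open. The loss of the heavier soliton is then proportional to $\cos^2(\Delta\phi/2)$, so it is largest in phase and vanishes out of phase. The overall phase between the two solitons does not enter. These features agree with the trends in Ref. [7].

Equation (14) rotates both Stokes vectors about their norm-weighted sum, as in collisions of optical vector solitons [15,16]. Here the angle can be tuned through the driving rate:

$$
\Theta=\frac{\pi|g|}{4\nu}\sqrt{(N_g-N_e)^2+4N_gN_e\cos^2(\Delta\phi/2)}. \tag{15}
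$$

For equal norms and $\Theta$ an odd multiple of $\pi$, the solitons exchange polarizations.

## VI. Conclusion and discussion

Inelasticity is not intrinsic to collisions of pumped solitons. For flat bands and equal attractive couplings, whole trains of solitons cross with their norms and displacements preserved, up to the single-soliton breakdown threshold. Weak dispersion opens a resonant loss channel. Equations (9), (10) and (13) give its threshold and strength in terms of intensity, intercomponent interaction and internal phase. Together with Eq. (14), they provide loss and fidelity estimates of the kind that Ref. [7] identified as necessary for soliton logic.

We have not derived the capture of a finite fraction of the norm seen in Ref. [7]. Our bound for a resonant soliton stops near $w\sim\nu^{3/4}$, where the leaked norm begins to shift the resonance. This is the threshold scaling of autoresonance [17], and we conjecture that finite losses set in there. The exact threshold $r=1$ also remains open.

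## Appendix A: Elastic passage through a dimer

### 1. Reduction to a sphere

For one dimer, let $\phi_j=(\psi_{j,L},\psi_{j,R})^T$ and $\mathbf S=\sum_j\phi_j^\dagger\boldsymbol\sigma\phi_j=S\mathbf n$, with $|\mathbf n|=1$. Then $S_z=N_L-N_R$ and $S\le N_L+N_R$. Both components evolve under the same $2\times2$ Hamiltonian. While the site populations remain bounded,

$$
\dot{\mathbf S}=2\,\mathbf S\times(J,0,\Delta+Kn_z)+O(w),\qquad K=|g|S/2, \tag{A1}
$$

and $N_L+N_R$ changes at a rate $O(w)$. For $w=0$ and frozen $s$, the length $S$ is constant and $\mathbf n$ follows the Hamiltonian flow of

$$
h(\mathbf n)=-Jn_x-\Delta n_z-\tfrac12Kn_z^2 .
$$

Let $\mathcal A(\mathbf n,S,s)$ be the fraction of the sphere on which $h\ge h(\mathbf n)$, and put $I=S\mathcal A$. Level sets of $h$ have zero area, so $\mathcal A$ is continuous.

### 2. Area inequality

**Lemma.** *If $K\le\Delta_*$, every critical point of $h$ is either a unique nondegenerate global extremum or has $I\ge2J_*/|g|$.*

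*Proof.* At a critical point $\mathbf n_0$ we have $(J,0,\Delta+Kn_{0z})=\lambda\mathbf n_0$. Since $\mathbf n_0\cdot(\mathbf n-\mathbf n_0)=-\frac12|\mathbf n-\mathbf n_0|^2$,

$$
h(\mathbf n)-h(\mathbf n_0)=\tfrac12\lambda|\mathbf n-\mathbf n_0|^2-\tfrac12K(n_z-n_{0z})^2. \tag{A2}
$$

For $\lambda>K$ the point is the unique, nondegenerate minimum. For $\lambda<0$ it is the unique, nondegenerate maximum.

Suppose $0\le\lambda\le K$. Then $|\Delta|=(K-\lambda)|n_{0z}|\le\Delta_*$, so $J\ge J_*$. The relation $J=\lambda n_{0x}$ then gives $\lambda\ge J_*$.

Parametrize $\mathbf n$ by the direction $\pm\mathbf e$ of the chord from $\mathbf n_0$. The chord has length $2|\mathbf e\cdot\mathbf n_0|$, and the area element is $4|\mathbf e\cdot\mathbf n_0|\,d\mathbf e$. By Eq. (A2), $h(\mathbf n)<h(\mathbf n_0)$ exactly when $e_z^2>\lambda/K$. With $\mathcal C$ the cap $e_z>\sqrt{\lambda/K}$,

$$
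4\pi(1-\mathcal A)=4\int_{\mathcal C}|\mathbf e\cdot\mathbf n_0|\,d\mathbf e\le4\int_{\mathcal C}e_z\,d\mathbf e=4\pi\Big(1-\frac\lambda K\Big).
$$

The inequality holds because, among sets of lines with a given solid angle, the cap centered on $\mathbf n_0$ maximizes the integral of $|\mathbf e\cdot\mathbf n_0|$. Hence $I\ge S\lambda/K\ge2J_*/|g|$. ∎

### 3. Proof of Theorem 1

Choose $\bar N_g>N_g$ and $\bar N_e>N_e$ that still satisfy Eq. (3). Consider the compact set of $(\mathbf n,S,s)$ with $0\le S\le\bar N_g+\bar N_e$ and $I\le\bar N_g$.

At fixed $(S,s)$ this is a superlevel set of $h$. By the lemma, its only critical points are nondegenerate global extrema. Each of its other level sets is therefore a single periodic orbit. The period $T$ and the area $\mathcal A$ are smooth on the set, including at the extrema by the Morse lemma with parameters.

We now use the standard corrected action [18]. Writing $\mathcal A=\alpha(h,s)$, the coarea formula gives $\alpha_s=-\alpha_h\langle\partial_sh\rangle$, where the bracket is the time average over the orbit. Thus $\partial_s\mathcal A$ has zero average. If $\mathbf n(t)$ is the frozen orbit starting at $\mathbf n$, the smooth function

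$$
\chi=\frac1T\int_0^Tt\,(\partial_s\mathcal A)(\mathbf n(t))\,dt
$$

has derivative $\partial_s\mathcal A$ along the frozen flow. The function $\tilde I=S(\mathcal A-\nu\chi)$ is Lipschitz in $\mathbf S$, including at $\mathbf S=0$. Equation (A1) therefore gives $d\tilde I/dt=O(\nu^2+w)$.

During one step, $I$, $S$ and $N_L+N_R$ thus change by $O(\nu+w/\nu)$, as long as the state remains in the compact set.

At both ends of the step, $J=0$ and $|\Delta|>\Delta_*>K$, so $h$ is monotone in $n_z$. Consequently

$$
I(0)=\tfrac12(S+S_z)\le N_L,\qquad I(\pi)=\tfrac12(S-S_z).
$$

Every dimer thus starts with a fixed margin below the bounds on $I$ and $S$, and by continuity none reaches them when $\nu+w/\nu$ is small. It follows that $S_z$ changes sign, so $N_L$ and $N_R$ are exchanged, up to $O(\nu+w/\nu)$.

Each right site becomes a left site in the next step. The argument can therefore be repeated while the accumulated error is below the margin, which proves Eq. (4). ∎

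## Appendix B: Losses and polarization

### 1. Band equations

In dimer $n$, write

$$
\Psi_L=a_ne^{iGt}\cos\tfrac s2-b_ne^{-iGt}\sin\tfrac s2,\qquad
\Psi_R=a_ne^{iGt}\sin\tfrac s2+b_ne^{-iGt}\cos\tfrac s2 .
$$

For $z=(a,b)\in\ell^2$, Eq. (2) becomes a finite sum $\dot z=\sum_kY_k(z,s)e^{2ikGt}$. The $Y_k$ are polynomial in $z$ and independent of $G$, and $\|z\|$ is conserved. The substitution $z\to z-\sum_{k\ne0}Y_ke^{2ikGt}/(2ikG)$ changes $z$ by $O(1/G)$ and removes the oscillating terms up to $O(1/G)$.

We absorb the uniform shifts $\mp w\sin s$ into the phases of $a$ and $b$. With $\gamma=-\frac12w\sin s$, this leaves

$$
i\dot a_{j,n}=\gamma(a_{j,n+1}+a_{j,n-1})+\sum_kg_{jk}\big[(U|a_{k,n}|^2+X|b_{k,n}|^2)a_{j,n}+Xb_{k,n}^*a_{k,n}b_{j,n}\big]+O(1/G). \tag{B1}
$$

The equation for $b$ follows from $a\leftrightarrow b$ and $\gamma\to-\gamma$. It thus suffices to treat the ground soliton, with $N=N_g$ and $N'=N_e$.

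For an intercomponent collision, each term in the equations for $a_{2,n}$ and $b_{1,n}$, except the remainder, contains one of these amplitudes. Gronwall's inequality bounds their norm by $Ce^{C/\nu}/G$, which is $O(w^2\nu)$ for large $C_0$. In every case we therefore have

$$
i\dot a_n=\gamma(a_{n+1}+a_{n-1})+M_na_n+O(w^2\nu), \tag{B2}
$$

where the remainder is measured in $\ell^2$. The Hermitian multiplier is

$$
M_n=\begin{cases}
g_{11}U|a_n|^2+g_\times X|b_n|^2, & \text{scalar or intercomponent},\\[2pt]
g\,[\,U|a_n|^2+X(|b_n|^2+b_nb_n^\dagger)\,], & \text{vector}.
\end{cases}
$$

Here $g_\times=2g$ for scalar collisions and $g_\times=g_{12}$ for intercomponent collisions. Each band norm is conserved up to $O(w^2)$.

Label the dimers so that the two solitons are at $n=0$ and $n=q$, and let $\xi=(a_n)_{n\ne0}$. Then $NL=\|\xi\|^2+O(w^2)$, and

$$
i\dot\xi=\mathcal H(t)\xi+\gamma(\mathsf e_1+\mathsf e_{-1})a_0+O(w^2\nu), \tag{B3}
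$$

where $\mathcal H$ is Hermitian and $\mathsf e_n$ is the unit vector of dimer $n$. If a trial function $\zeta$ solves Eq. (B3) up to a residual, then $\|\xi-\zeta\|$ grows by at most the time integral of the residual's norm.

### 2. Below threshold

Consider the scalar or intercomponent case with $r<1$. Since $U\ge\frac12\ge X$,

$$
M_{\pm1}-M_0\ge\tfrac12\kappa(1-r)-O(\|\xi\|^2+w^2)
$$

for any distribution of the partner. The densities change only through the hopping and the remainder, so $\dot M_n=O(\nu+w)$.

Take $\zeta_{\pm1}=-\gamma a_0/(M_{\pm1}-M_0)$ and $\zeta_n=0$ elsewhere. While $\|\xi\|$ is small, $\zeta=O(w)$. Using $i\dot a_0=M_0a_0+O(w)$, the source cancels and the residual is $O(w\nu+w^2)$. Hence $\|\xi\|=O(w+w^2/\nu)$, which remains small. This proves part (a) of Theorems 2 and 3.

### 3. Passage through resonance

Let $\ell$ be the running maximum of $\|\xi\|$ plus the analogous quantity for $b$, and put $\delta=w+\ell^2$. Replacing the soliton populations by $N$ and $N'$ gives

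$$
i\dot a_0=P_0a_0+O(\delta),\qquad M_{\pm1}=P_\pm+O(\delta),
$$

with commuting Hermitian $P_0$ and $P_\pm$. Define the detunings $D_\pm=P_\pm-P_0$. In the scalar and intercomponent cases,

$$
D_\pm=\kappa U+g_\times N'X\,(\mathbf 1_{q=\pm1}-\mathbf 1_{q=0}). \tag{B4}
$$

In the vector case with $q\ne0$, we have $P_0=-\kappa U$ and

$$
D_\pm=\kappa U-|g|N'X(1+\Pi)\,\mathbf 1_{q=\pm1}. \tag{B5}
$$

Here $\Pi$ projects onto $b_q$, and the equation for $b_q$ gives $\dot\Pi=O(\delta)$. For $q=0$, use $a_0a_0^\dagger+b_0b_0^\dagger=\rho+O(\ell^2+w^2)$ in $M_0a_0$. This gives $P_\pm=0$ and

$$
D_\pm=-P_0=|g|\,[(U-X)N+XN'+X\rho], \tag{B6}
$$

which is uniformly positive definite.

In all cases $D_\pm=\sum_\alpha D_\alpha(s)\Pi_\alpha$, with orthogonal projectors satisfying $\dot\Pi_\alpha=O(\delta)$. Because the threshold values are excluded, each $D_\alpha$ is either bounded away from zero or equals $\kappa(U-r_\alpha X)$ with $r_\alpha>1$. In the latter case it has two simple zeros.

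Let $f(D)=D/(D^2+\nu)$ and take $\zeta_{\pm1}=-\gamma f(D_\pm)a_0$, so that $\zeta=O(w/\sqrt\nu)$. Since $1-Df=\nu/(D^2+\nu)$ and $|f'|\le1/(D^2+\nu)$, the residual is at most

$$
Cw\sum_\alpha\Big[\frac{\nu}{D_\alpha^2+\nu}+(\nu+\delta)|f(D_\alpha)|\Big].
$$

The zeros are simple, so over one step

$$
\int\frac{\nu\,dt}{D_\alpha^2+\nu}=O(\nu^{-1/2}),\qquad \int|f(D_\alpha)|\,dt=O\big(\nu^{-1}\ln(1/\nu)\big).
$$

Summing over the steps and both bands,

$$
\ell\le\frac{Cw}{\sqrt\nu}\Big[1+\frac{(w+\ell^2)\ln(1/\nu)}{\sqrt\nu}\Big]. \tag{B7}
$$

If $w^2\nu^{-3/2}\ln(1/\nu)\to0$, the second term in the bracket is $o(1)$ while $\ell\le2Cw/\sqrt\nu$. By continuity, $\ell$ never reaches that value. This proves part (b) of Theorems 2 and 3, and the first claim of Theorem 4(a).

### 4. Outgoing loss

Now let $w=o(\nu)$, so that $\delta=o(\nu)$. The dimers with $|n|\ge2$ are driven at a rate $O(w\ell+w^2\nu)$. Their total amplitude is therefore $o(w/\sqrt\nu)$.

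In each step, define $y_\alpha$ by $i\dot y_\alpha=D_\alpha y_\alpha+\gamma$, with $y_\alpha=0$ at the start. Then

$$
|y_\alpha(t)|=\Big|\int_0^t\gamma\,\exp\Big(i\int_0^{t'}D_\alpha\,dt''\Big)dt'\Big| .
$$

Van der Corput's lemma bounds this by $Cw/\sqrt\nu$. If $D_\alpha$ has no zero, integration by parts bounds it by $Cw$.

The difference $v=a_{\pm1}-\sum_\alpha y_\alpha\Pi_\alpha a_0$ obeys $i\dot v=P_\pm v+O(\delta w/\sqrt\nu)$. Its modulus thus changes by $o(w/\sqrt\nu)$ per step, and nonresonant steps leave $|a_{\pm1}|$ unchanged at leading order.

For a resonant eigenvalue, both stationary points have

$$
\gamma^2=\tfrac14w^2\sin^2s_*,\qquad |\dot D_\alpha|=\nu\kappa(1+r_\alpha)\sin s_*\cos s_*,
$$

with opposite signs of $\dot D_\alpha$. Also $\tan^2s_*=2/(r_\alpha-1)$. Stationary phase gives, at the end of the step,

$$
|y_\alpha|^2=\frac{2\pi\gamma^2}{|\dot D_\alpha|}\,4\cos^2\Phi+o\Big(\frac{w^2}{\nu}\Big)=\frac{w^2}{2\kappa\nu}[F(r_\alpha)+o(1)]. \tag{B8}
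$$

Each of the dimers $n=\pm1$ can be resonant in only one step, namely $q=\pm1$ for attraction and $q=0$ for repulsion. Adding their two contributions gives Eq. (9), and completes Theorems 2 and 3.

In the vector case, Eq. (B5) gives $r_\alpha=2N'/N$ on the range of $\Pi$, and $r_\alpha=N'/N$ on its complement. Moreover,

$$
\operatorname{tr}\rho^2=N^2+N'^2+2|b_q^\dagger a_0|^2+o(1)
$$

is conserved. Hence $|\Pi a_0|^2/N=|u_e^\dagger u_g|^2+o(1)=\cos^2(\Delta\phi/2)+o(1)$ in both resonant steps. This proves Eq. (13).

### 5. Polarization

For arbitrary norms, Eq. (B3) gives $\ell=O(w/\nu)$ directly. The error in $i\dot a_0=P_0a_0$ is $O(\ell^2+w\ell+w^2)$, which integrates to $O(w^2/\nu^3)$.

The matrix $P_0$ is scalar except for the term $-|g|X\rho$ in Eq. (B6). Since $\rho$ is constant and $\int X\,dt=\pi/(4\nu)$ over the step $q=0$, Eq. (14) follows. The difference of the two eigenvalues of $\rho$ gives Eq. (15). ∎

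## Appendix C: Realization in the continuum lattice

Tight-binding limits for static lattices are proved in Refs. [19,20]. Here we also need to change the hoppings in time. Fix a run of Eq. (2) on a ring with an even number $M\ge4$ of sites.

### 1. Low-energy states

Scale lengths so that $d=\pi$. Up to a constant, the potential in Eq. (1) is $\Lambda^2(\sin x-\beta)^2-A\cos x$, where $\Lambda,\beta,A$ are set by $V_s,V_l,\vartheta$.

For $A=0$ all wells are equivalent. Let $\mu$ be the ground energy of one well with Dirichlet conditions at the barrier tops $x=(m\pm\frac12)\pi$. Let $\varphi_m$ be its real ground state, smoothly cut off near those points and normalized. Put

$$
H=-\tfrac12\partial_x^2+\Lambda^2(\sin x-\beta)^2-\mu,
$$

and let $Q$ project onto all but its lowest $M$ eigenstates. We use two standard multiple-well results [21], valid as $\Lambda\to\infty$ uniformly for small $|\beta|$.

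(i) $H\varphi_m$ and $Q\varphi_m$ are exponentially small, and $H\ge c\Lambda$ on the range of $Q$.

(ii) The range of $1-Q$ has an orthonormal basis exponentially close to the $\varphi_m$. In it, $H$ is a multiple of the identity plus alternating nearest-neighbor hoppings $-t_\pm$, up to $o(t_++t_-)$. Here

$$
t_\pm=\Lambda^{3/2}[B(\pm\beta)+o(1)]\,e^{-\Lambda W(\pm\beta)},
$$

where $B$ is positive and continuous, and $W(\beta)=\sqrt2(2-\pi\beta)+O(\beta^2)$ is the barrier action.

### 2. Choice of drive

Set $\Lambda=\Lambda_0+\alpha_1$ and $\beta=\alpha_2/\Lambda_0$. Let $E_*$ be the exponentially small hopping at $\alpha_1=\alpha_2=0$. As $\Lambda_0\to\infty$,

$$
t_\pm/E_*\to\exp(-2\sqrt2\,\alpha_1\pm\sqrt2\,\pi\alpha_2),
$$

so every pair of positive hoppings can be realized. Take $A=E_*\Delta$, with the sign alternating between steps. Rescale $\psi$ so that the couplings become $g_{jk}E_*/\int\varphi_m^4dx$, evaluated at $\alpha_1=\alpha_2=0$. The lattice time is $E_*t$.

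By Gronwall's inequality, we may approximate the hoppings in Eq. (2) by positive step functions with finitely many jumps. Implement each jump by a smooth ramp of $(\alpha_1,\alpha_2)$ lasting $\tau=\Lambda_0^k$. The ramps take vanishing lattice time. Below, "poly" denotes a power of $\Lambda_0$ that does not depend on $k$.

### 3. Error estimate

Start from $\psi_j=\sum_m\psi_{j,m}(0)\varphi_m$. Let $\mathcal E$ be the mean-field energy measured from $\mu$, which is initially exponentially small. Its total variation is at most poly, so the Gagliardo–Nirenberg inequality bounds $\|\psi\|_\infty$ by poly. The bias and interaction potentials are thus exponentially small. By (i), $\|Q\psi\|^2\le|\mathcal E|$ up to exponentially small terms. Between ramps, $\mathcal E$ changes by $O(E_*)$.

During a ramp, $\dot\varphi_m$ is orthogonal to every $\varphi_{m'}$, so $(1-Q)\dot\varphi_m$ is exponentially small. Hence $\varphi_m+iH^{-1}Q\dot\varphi_m$ solves $i\dot v=Hv$ up to $\mathrm{poly}/\tau^2$. By Duhamel's formula, $\psi$ stays within $O(\eta)$ of a combination of the $\varphi_m$ with constant coefficients, where

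$$
\eta=\|Q\psi\|_{\rm start}+\mathrm{poly}/\tau .
$$

The elements $\langle\varphi_m,\dot H\varphi_{m'}\rangle$ are exponentially small, by the Hellmann–Feynman identity and the disjoint supports. A ramp therefore changes $\mathcal E$ by at most $\mathrm{poly}\times\eta$. There are finitely many ramps, so a large $k$ keeps $\|Q\psi\|$ below any prescribed inverse power of $\Lambda_0$ throughout.

Between ramps, projecting Eq. (1) on the basis in (ii) now gives Eq. (2) with the approximating hoppings, up to a common phase and an $o(1)$ remainder. The ramps change the amplitudes by $o(1)$. Gronwall's inequality on the fixed interval of lattice time completes the proof. ∎
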